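\documentclass[11pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dt}{\Delta t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\dv}{\nabla\cdot}

\begin{document}

\title{The optimal accuracy of partitioned methods for fluid-poroelastic structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, up to absolute constants, the smallest error that a partitioned method can guarantee with $N$ subdomain solves. The setting is a Stokes-type fluid coupled to an arbitrary monotone structure, such as the Biot system with Beavers-Joseph-Saffman slip. For solutions with the time regularity of a second order method, the answer is $\min\{1,\kappa/N^2\}$, where $\kappa$ measures the mismatch between the Robin operator and the impedance of the fluid. The lower bound holds for every deterministic algorithm, iterative or not. It is attained by a non-iterative Robin-Robin method whose interface datum is predicted by a recursive filter. This method is energy stable for every time step and every passive structure, linear or nonlinear. We give two explicit Robin operators that depend on the fluid only. A scalar coefficient yields $\kappa=\mathcal O(h^{-1})$, and we prove that no algorithm with scalar coefficients has a mesh-independent guarantee. For a closed interface, a fractional surface operator yields $\kappa=\mathcal O(1)$. The splitting and time discretization error for the fully dynamic Stokes-Biot system is then $\mathcal O(\dt^2)$, with a constant independent of the mesh size and of all physical parameters.
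\end{abstract}

\noindent{\bf Keywords}: Stokes-Biot; partitioned methods; Robin interface condition; parameter-uniform accuracy; complexity lower bound.

\section{Introduction}

Blood flow through permeable vessels, filtration, and flow in fractured rock all couple a viscous fluid to a deformable porous solid. The standard model joins the Stokes and Biot equations across an interface \cite{Showalter,BQQ,AKYZ}. Partitioned methods solve it by exchanging boundary data between a fluid code and a structure code. Their cost is essentially the number of times these codes are called.

The classical Dirichlet-Neumann exchange suffers from the added-mass instability \cite{CGN}, which led to the use of Robin conditions \cite{BNV,BQQ}. Unconditionally stable non-iterative Robin-Robin schemes for thick structures were analyzed in \cite{SB,BDFG}, with error $\mathcal O(\sqrt{\dt})$, and a nearly first order estimate was obtained in \cite{BDFGR}. Dalal, Durst, Quaini, and Yotov \cite{DDQY} introduced a scheme of this kind for the Stokes-Biot system, with an auxiliary variable for the Robin data, and proved first order convergence in the quasistatic case. Further optimal estimates for fluid-structure interaction appear in \cite{GR,Aux}. Second order Stokes-Biot schemes have been analyzed under the conditions $\dt\lesssim h^2$ \cite{WLC} and $\dt\lesssim h$ \cite{WL}, and an unconditionally stable one is presented in \cite{HWYZZ}. For defect correction in parabolic interface problems see \cite{BDFGL}.

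These works study the order of a given scheme for fixed physical parameters. In applications the parameters span many orders of magnitude, and the error constant matters as much as the order. The estimate in \cite{DDQY} contains both $\gamma^2$ and $\gamma^{-2}$, where $\gamma$ is the Robin coefficient. The experiments there show that a poor choice of $\gamma$ spoils the accuracy and that subiterations restore it. This raises the question of what accuracy can be guaranteed, for all materials at once, with a given number of solves. To our knowledge there is no lower bound that covers all partitioned methods, and no non-iterative scheme for thick structures whose second order error constant is independent of the materials.

In this paper we answer the question for a linear fluid coupled to the class of all monotone structures. Let $\kappa$ be the condition number of the fluid impedance relative to the Robin operator. Our main result, Theorem~\ref{thm:main}, states that the best error that can be guaranteed with $N$ structure solves, relative to a natural norm of the time derivatives of the solution, is
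\[
\min\{1,\kappa/N^2\}
\]
up to absolute constants. Subiterations, Krylov or quasi-Newton acceleration, extrapolation, and adaptive Robin coefficients cannot improve on it. The bound is attained by a method of the same form as the one in \cite{DDQY}, with one fluid solve and one structure solve per step. For the Stokes-Biot system, Corollary~\ref{cor:biot} bounds its error by $C\kappa\dt^2$ times a norm of the forcing. The constant $C$ is absolute, and no spatial regularity is assumed. Proposition~\ref{prop:R} shows how to choose the Robin operator so that $\kappa$ does not depend on any physical parameter.

The idea behind the method is that a second order prediction of the Robin datum amplifies some frequencies, while a fluid with mismatch $\kappa$ absorbs only a fraction of order $\kappa^{-1/2}$ of an incoming signal. We design the predictor and the time discretization of the fluid together, so that absorption exceeds amplification at every frequency. The structure then sees a passive environment, and nothing needs to be known about it.

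Several ingredients come from other fields. Robin data are the wave variables used to stabilize delayed feedback \cite{AS}. The factor $\sqrt\kappa$ is familiar from the Peaceman-Rachford iteration for stationary problems \cite{LM,GB}. The fluid integrator is a G-stable two-step formula in the sense of \cite{Dahlquist}. The lower bound adapts the chain construction and the resisting oracle of convex optimization \cite{NY,Nesterov,WS}; see \cite{MBD} for tracking problems. Nonlocal interface operators have been used for robust iterative solvers in \cite{CJL,Boon,BHKMR}.

Section~\ref{sec:problem} introduces the model and Section~\ref{sec:alg} the algorithm. Sections~\ref{sec:stab} and~\ref{sec:err} contain the stability and error analysis. The lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:R} treats the choice of the Robin operator, and Section~\ref{sec:concl} concludes.

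\section{Problem setting}\label{sec:problem}

Let $\Omega_f,\Omega_p\subset\mathbb R^d$, $d=2,3$, be disjoint bounded Lipschitz polyhedral domains with interface $\Gamma$. Let $n_f$ be the outward normal of $\Omega_f$. The fluid velocity and pressure $(u,p_f)$, the displacement $\eta$, and the pore pressure $p$ satisfy
\begin{align*}
&\rho_f\partial_tu-\dv\sigma_f=f_f,\qquad \dv u=0 &&\text{in }\Omega_f,\\
&\rho_p\partial_{tt}\eta-\dv\sigma_p=f_p,\qquad
\partial_t(s_0p+\alpha\dv\eta)+\dv u_p=q_p &&\text{in }\Omega_p,
\end{align*}
where $\sigma_f=2\mu_fD(u)-p_fI$, $\sigma_p=2\mu_pD(\eta)+(\lambda_p\dv\eta-\alpha p)I$, $u_p=-\mu_f^{-1}K\nabla p$, and $D$ is the symmetric gradient. The numbers $\mu_f>0$ and $\rho_f\ge0$ are constant, while $\lambda_p$, $\mu_p$, and $K$ may vary in space. On $\Gamma$ we impose
\[
(u-\partial_t\eta-u_p)\cdot n_f=0,\qquad
\sigma_pn_f=\sigma_fn_f,\qquad
-\sigma_fn_f=p\,n_f+\chi\,(u-\partial_t\eta)_\tau .
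\]
Here $\tau$ denotes the tangential part and $\chi\ge0$ is the Beavers-Joseph-Saffman friction coefficient. The rest of $\partial\Omega_f$ consists of a no-slip part and a traction-free part, both of positive measure, and the no-slip part does not touch $\Gamma$. On the rest of $\partial\Omega_p$ we take homogeneous Dirichlet or Neumann conditions. The system is at rest for $t\le0$.

We discretize in space first. Take a stable Stokes pair $V_h\times Q_h$. Let $V\subset V_h$ be the subspace of discretely divergence-free velocities and let $\Lambda=V_h|_\Gamma$. We assume that the trace map $V\to\Lambda$ is onto, as it is for the elements of Section~\ref{sec:R}. We do not write this map when a velocity is paired with an element of $\Lambda'$. With $a_f(u,\varphi)=2\mu_f(D(u),D(\varphi))$, the fluid equation is
\begin{equation}\label{fluid}
\rho_f(u',\varphi)+a_f(u,\varphi)+\la\lambda,\varphi\ra=\la f_f,\varphi\ra\qquad\forall\varphi\in V,
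\end{equation}
where $\lambda\in\Lambda'$ is the force that the fluid exerts on the structure.

A \emph{monotone structure} consists of a finite-dimensional space $X$, a symmetric positive semidefinite operator $M:X\to X'$, and monotone, possibly nonlinear or set-valued, maps $\cA(t):X\times\Lambda\to X'\times\Lambda'$, which include the loads. Its state $x$ and interface velocity $v$ satisfy
\begin{equation}\label{structure}
(Mx',0)+\cA(t)(x,v)\ni(0,\lambda),\qquad v=u|_\Gamma .
\end{equation}
We write $\|x\|_M^2=\la Mx,x\ra$. We assume that the implicit steps for \eqref{structure} used below are solvable.

The Biot system is such a structure, on any mesh of $\Omega_p$. Let $x=(\eta,\xi,p)$ belong to conforming finite element spaces, where $\xi$ stands for $\partial_t\eta$ and lies in the same space as $\eta$. Let $a_e$ be the elasticity form, with $\eta$ taken modulo its kernel, and set
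\[
\|x\|_M^2=a_e(\eta,\eta)+\rho_p\|\xi\|^2+s_0\|p\|^2 .
\]
The value of $\cA(t)(x,v)$ at a test function $(\tilde\eta,\tilde\xi,\tilde p,\tilde v)$ is
\begin{align}
&a_e(\eta,\tilde\xi)-a_e(\xi,\tilde\eta)-\alpha(p,\dv\tilde\xi)+\alpha(\dv\xi,\tilde p)
+\la p,(\tilde v-\tilde\xi)\cdot n_f\ra_\Gamma-\la(v-\xi)\cdot n_f,\tilde p\ra_\Gamma\nonumber\\
&\quad+(\mu_f^{-1}K\nabla p,\nabla\tilde p)+\la\chi(v-\xi)_\tau,(\tilde v-\tilde\xi)_\tau\ra_\Gamma-(f_p,\tilde\xi)-(q_p,\tilde p).\label{biot}
\end{align}
The first line is skew-symmetric and the bilinear terms in the second are nonnegative, so $\cA(t)$ is monotone. Mixed Darcy formulations and purely elastic structures also have the form \eqref{structure}, with Lagrange multipliers included in $x$.

For $s>0$ let $V_s$ be the space $V$ with the norm
\[
\|\varphi\|_{V_s}^2=a_f(\varphi,\varphi)+\frac{\rho_f}{s}\|\varphi\|^2 .
\]
We measure the time regularity of a solution of \eqref{fluid}--\eqref{structure} on $(0,T)$ by
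\begin{equation}\label{N}
\cN^2=\int_0^T\Big(a_f(u'',u'')+T\rho_f\|u'''\|^2+T\|x'''\|_M^2+\|f_f''\|_{V_T'}^2\Big)\,dt .
\end{equation}
All functions are extended by zero to $t<0$, and $\cN<\infty$ includes the requirement that the derivatives in \eqref{N} exist across $t=0$. In Sections~\ref{sec:alg}--\ref{sec:lower}, $c$ and $C$ denote positive absolute constants unless stated otherwise.

\section{Robin-Robin partitioned algorithm}\label{sec:alg}

Fix a time scale $H>0$. The \emph{impedance} of the fluid at this scale is the quadratic form
\[
S_H(v)=\min\big\{\|\varphi\|_{V_H}^2:\ \varphi\in V,\ \varphi|_\Gamma=v\big\},\qquad v\in\Lambda .
\]
A \emph{Robin operator with mismatch} $\kappa\ge1$ is a symmetric operator $R:\Lambda\to\Lambda'$ such that
\begin{equation}\label{mismatch}
\kappa^{-1/2}\la Rv,v\ra\le S_H(v)\le\kappa^{1/2}\la Rv,v\ra\qquad\forall v\in\Lambda .
\end{equation}
The usual Robin condition corresponds to $\la Rv,\tilde v\ra=\gamma\la v,\tilde v\ra_\Gamma$. On $\Lambda'$ we use the norm $|\mu|^2=\la\mu,R^{-1}\mu\ra$. By \eqref{mismatch},
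\begin{equation}\label{norms}
|R\varphi|\le\kappa^{1/4}\|\varphi\|_{V_H}\quad(\varphi\in V),\qquad
|\mu|\le\kappa^{1/4}\|\mu\|_{V_H'}\quad(\mu\in\Lambda').
\end{equation}

Let $\dt=T/N$ and $t_n=n\dt$. We require
\begin{equation}\label{theta}
\theta:=\frac{\dt}{H}\le\frac1{20\sqrt\kappa},\qquad\text{and set}\quad\beta=1-\frac\theta2 .
\end{equation}
The operators of Section~\ref{sec:R} satisfy \eqref{mismatch} with one $\kappa$ for all $H$. Thus \eqref{theta} does not restrict $\dt$: one takes $H=20\sqrt\kappa\,\dt$.

For a sequence $y$ with $y^n=0$ for $n\le0$, define its difference, its running average, and its deviation from that average by
\[
(dy)^n=y^n-y^{n-1},\qquad
\bar y^{\,n}=(1-\theta)\bar y^{\,n-1}+\theta y^n\quad(\bar y^{\,0}=0),\qquad
(Wy)^n=y^n-\bar y^{\,n-1}.
\]
The method uses the operators
\begin{equation}\label{ops}
d_t=\frac{d+\frac12d^2}{\dt},\qquad d_t^H=\frac{W+\beta W^2}{H},\qquad P=I-dW^4 .
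\end{equation}
The first is the BDF2 formula. The second is another second order approximation of $\partial_t$, which damps frequencies above $1/H$. The third is a predictor: the coefficient of $y^n$ in $(dW^4y)^n$ is one, so $(Py)^n$ depends only on $y^{n-1},y^{n-2},\dots$

\medskip\noindent
Start from zero histories. For $n=1,\dots,N$, carry out the following steps.
\begin{enumerate}
\item Prediction: set $\mu^n=(P\nu)^n$.
\item Stokes problem: find $u^n\in V$ such that
\begin{equation}\label{step-f}
\rho_f\big((d_t^Hu)^n,\varphi\big)+a_f(u^n,\varphi)+\la Ru^n,\varphi\ra=\la f_f(t_n),\varphi\ra+\la\mu^n,\varphi\ra\qquad\forall\varphi\in V .
\end{equation}
\item Structure problem: with $\hat\mu^n=2Ru^n-\mu^n$, find $(x^n,v^n,\lambda^n)$ such that
\begin{equation}\label{step-s}
\big(M(d_tx)^n,0\big)+\cA(t_n)(x^n,v^n)\ni(0,\lambda^n),\qquad Rv^n+\lambda^n=\hat\mu^n .
\end{equation}
\item Update: set $\nu^n=Rv^n-\lambda^n=\mu^n+2(Rv^n-Ru^n)$.
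\end{enumerate}

\begin{remark}
Each step takes one Robin solve in each subdomain, and no solve is repeated. The averages require two additional fluid vectors and a few interface vectors. With $R=\gamma I$, backward Euler, and $\mu^n=\nu^{n-1}$, steps 2--4 have the form of the scheme in \cite{DDQY}. Here the friction is part of the structure problem.
\end{remark}

\section{Stability analysis}\label{sec:stab}

For a sequence with values in a normed space $Z$, write $\|y\|_{k,Z}^2=\dt\sum_{n=1}^k\|y^n\|_Z^2$. We drop $Z$ when it is $(\Lambda',|\cdot|)$. The discrete kinetic energy and dissipation of the fluid are
\[
\cG^n=\frac{\rho_f}4\Big(\|\bar u^n\|^2+\|\bar u^n+2\beta\,\overline{Wu}^{\,n}\|^2\Big),\qquad
\cD^n=a_f(u^n,u^n)+2\beta^3\frac{\rho_f}{H}\|(W^2u)^n\|^2 .
\]
Since $u^n=\bar u^{n-1}+\overline{Wu}^{\,n-1}+(W^2u)^n$, we have for $H\le T$
\begin{equation}\label{control}
\max_{n\le N}\rho_f\|u^n-(W^2u)^n\|^2+\|u\|_{N,V_T}^2\le C\Big(\max_{n\le N}\cG^n+\dt\sum_{n=1}^N\cD^n\Big).
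\end{equation}

The operators in \eqref{ops} are convolutions. We use the same letters for their symbols at $\zeta=e^{i\omega}$, so that $d=1-\zeta$ and $W=(1-\zeta)/(1-(1-\theta)\zeta)$.

\begin{lemma}\label{lem:filter}
Let $0<\theta\le1/20$. Then
\begin{equation}\label{G-id}
\dt\,\rho_f\big((d_t^Hu)^n,u^n\big)=\cG^n-\cG^{n-1}+2\beta^3\theta\rho_f\|(W^2u)^n\|^2,
\end{equation}
and, for $|\zeta|=1$,
\begin{equation}\label{symbols}
|W|\le\beta^{-1},\qquad |P|^2-1\le9\theta|W|^4|P|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_1=Wu$ and $u_2=W^2u$. We have $d\bar u=\theta u_1$ and $u^n=\bar u^{n-1}+u_1^n$, and the same relations hold with $(u_1,u_2)$ in place of $(u,u_1)$. Hence
\[
\theta(u_1,u)=\tfrac12d\|\bar u\|^2+\theta\beta\|u_1\|^2,\qquad
\theta(u_2,u_1)=\tfrac12d\|\bar u_1\|^2+\theta\beta\|u_2\|^2 .
\]
Also $\bar u_1=u_1-(1-\theta)u_2$, so the product rule gives
\[
d(\bar u_1,\bar u)=\theta(u_2,u-u_1)+\theta(\bar u_1,u_1)=\theta(u_2,u)-2\beta\theta(u_2,u_1)+\theta\|u_1\|^2 .
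\]
Combining the three identities,
\[
\theta(u_1+\beta u_2,u)=d\Big(\tfrac12\|\bar u\|^2+\beta(\bar u_1,\bar u)+\beta^2\|\bar u_1\|^2\Big)+2\beta^3\theta\|u_2\|^2,
\]
which is \eqref{G-id}.

For \eqref{symbols} we may assume $\zeta\ne1$. Then $1/W=1-\theta+\theta/d=\beta+\frac i2\theta\cot\frac\omega2$. Therefore $|W|\le\beta^{-1}$, and $\psi=\arg W$ satisfies $|\psi|\le\frac\theta{2\beta}|\cot\frac\omega2|$. Since $2\operatorname{Re}d=|d|^2=4\sin^2\frac\omega2$ and $|\operatorname{Im}d|=|\sin\omega|$,
\begin{align*}
\frac{|P|^2-1}{|W|^4}&=|d|^2(1-\cos4\psi)+2\operatorname{Im}d\,\sin4\psi+|d|^2(|W|^4-1)\\
&\le\Big(\frac{8\theta^2}{\beta^2}+\frac{8\theta}{\beta}\Big)\cos^2\frac\omega2+4(\beta^{-4}-1)\sin^2\frac\omega2 .
\end{align*}
For $\theta\le1/20$ both coefficients are less than $9\theta$. This proves \eqref{symbols} where $|P|\ge1$. Where $|P|<1$ it is trivial.
\end{proof}

The next lemma says that the predictor and the fluid together form a passive system. It allows for a defect $W^2g$ in the prediction, which is needed in the error analysis.

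\begin{lemma}\label{lem:passive}
Assume \eqref{mismatch} and \eqref{theta}. Let $\nu$ and $g$ be sequences in $\Lambda'$ and $f$ a sequence in $V'$. Put $\mu=P\nu+W^2g$, let $u$ solve \eqref{step-f} with $f^n$ in place of $f_f(t_n)$, and put $\hat\mu=2Ru-\mu$. Then, for every $k\ge1$,
\begin{equation}\label{passive}
\frac15\Big(\cG^k+\dt\sum_{n=1}^k\cD^n\Big)+\frac14\big(\|\hat\mu\|_k^2-\|\nu\|_k^2\big)
\le\dt\sum_{n=1}^k\la f^n,u^n\ra+C\big(\|f\|_{k,V_H'}^2+\sqrt\kappa\,\|g\|_k^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Replace $\nu^n$, $g^n$, and $f^n$ by zero for $n>k$, and use the same recursions to define $\mu^n$, $u^n$, and $\hat\mu^n$ for all $n$. The values for $n\le k$ do not change. By \eqref{G-id}, the symbol of $d_t^H$ has nonnegative real part on the unit circle, hence in the unit disk. So \eqref{step-f} is a stable recursion and all sequences decay geometrically. Norms with index $\infty$ denote sums over all $n\ge1$, and we set $\cD=\dt\sum_{n\ge1}\cD^n$.

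Take $\varphi=u^n$ in \eqref{step-f}. Using \eqref{G-id} and $4\la\mu-Ru,u\ra=|\mu|^2-|\hat\mu|^2$, we obtain
\begin{equation}\label{one-step}
\cG^n-\cG^{n-1}+\dt\,\cD^n=\dt\la f^n,u^n\ra+\frac{\dt}4\big(|\mu^n|^2-|\hat\mu^n|^2\big).
\end{equation}

We first show that the dissipation controls $W^2\mu$. Let $y=W^2u$. Applying $W^2$ to \eqref{step-f} gives
\[
\la W^2\mu-Ry,\varphi\ra=\frac{\rho_f}H\big((W+\beta W^2)y,\varphi\big)+a_f(y,\varphi)-\la W^2f,\varphi\ra .
\]
We have $|W+\beta W^2|\le2/\beta$ and $\beta\ge0.975$. By Parseval's identity and the definition of $\cD$,
\[
\|y\|_{\infty,V_H}\le\beta^{-2}\cD^{1/2},\qquad
\|W^2\mu-Ry\|_{\infty,V_H'}\le(2\beta^{-5}\cD)^{1/2}+\beta^{-2}\|f\|_{k,V_H'} .
\]
Since $\beta^{-2}+(2\beta^{-5})^{1/2}<2.6$, the bounds \eqref{norms} yield
\begin{equation}\label{absorb}
\|W^2\mu\|_\infty\le\kappa^{1/4}\big(2.6\,\cD^{1/2}+C\|f\|_{k,V_H'}\big).
\end{equation}

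Next we bound the amplification by the predictor. From $P\nu=\mu-W^2g$, Parseval's identity, and \eqref{symbols},
\begin{align*}
\|\mu\|_\infty^2-\|\nu\|_k^2
&\le\|P\nu\|_\infty^2-\|\nu\|_k^2+2\|g\|_k\|W^2\mu\|_\infty\\
&\le9\theta\big(\|W^2\mu\|_\infty+\beta^{-4}\|g\|_k\big)^2+2\|g\|_k\|W^2\mu\|_\infty .
\end{align*}
We insert \eqref{absorb} and note that $\frac94\theta\sqrt\kappa\,(2.6)^2<0.77$ by \eqref{theta}. Young's inequality then gives
\[
\tfrac14\big(\|\mu\|_\infty^2-\|\nu\|_k^2\big)\le\tfrac45\cD+C\big(\|f\|_{k,V_H'}^2+\sqrt\kappa\,\|g\|_k^2\big).
\]
Adding the sum of \eqref{one-step} over all $n$, we find that $\frac15\cD+\frac14(\|\hat\mu\|_\infty^2-\|\nu\|_k^2)$ is bounded by the right-hand side of \eqref{passive}. Finally, the sum of \eqref{one-step} over $n>k$ shows that
\[
\cG^k\le\dt\sum_{n>k}\big(\cD^n+\tfrac14|\hat\mu^n|^2\big),
\]
and \eqref{passive} follows.
\end{proof}

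\begin{theorem}\label{thm:stab}
Assume \eqref{mismatch} and \eqref{theta}, and let $f_f=0$. Let step~3 be any procedure that returns $(v^n,\lambda^n)$ with $Rv^n+\lambda^n=\hat\mu^n$ and satisfies
\begin{equation}\label{s-passive}
\mathcal E^k-\mathcal E^0\le\dt\sum_{n=1}^k\la\lambda^n,v^n\ra,\qquad k\ge1,
\end{equation}
for some energies $\mathcal E^k\ge0$. Then, for all $k\ge1$,
\begin{equation}\label{energy}
\mathcal E^k+\frac15\Big(\cG^k+\dt\sum_{n=1}^k\cD^n\Big)\le\mathcal E^0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $4\la\lambda^n,v^n\ra=|\hat\mu^n|^2-|\nu^n|^2$. Add \eqref{s-passive} to \eqref{passive} with $f=0$ and $g=0$.
\end{proof}

\begin{remark}
For \eqref{step-s} with $0\in\cA(t)(0,0)$ and any initial states $x^0,x^{-1}$, the usual BDF2 identity gives \eqref{s-passive} with $\mathcal E^k=\frac14\|x^k\|_M^2+\frac14\|2x^k-x^{k-1}\|_M^2$. Theorem~\ref{thm:stab} does not require monotonicity. It also applies to a nonconvex hyperelastic solid advanced by an energy stable integrator.
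\end{remark}

\section{Time discretization error analysis}\label{sec:err}

We compare the algorithm with the solution of the coupled problem \eqref{fluid}--\eqref{structure}. The estimate therefore contains both the splitting error and the error of the time integrators.

\begin{theorem}\label{thm:err}
Assume \eqref{mismatch}, \eqref{theta}, $H\le T$, and $\cN<\infty$. For every monotone structure,
\begin{equation}\label{error}
\max_{n\le N}\|x^n-x(t_n)\|_M+\max_{n\le N}\rho_f^{1/2}\|\tilde u^n-u(t_n)\|
+\Big(\dt\sum_{n=1}^N\|u^n-u(t_n)\|_{V_T}^2\Big)^{1/2}\le CH^2\cN,
\end{equation}
where $\tilde u^n=u^n-(W^2u)^n$ and $C$ is an absolute constant. With $H=20\sqrt\kappa\,\dt$, the right-hand side is $C\kappa\dt^2\cN$.
\end{theorem}

\begin{proof}
We identify a function of time with the sequence of its values at the $t_n$, and write $L^2$ for $L^2(0,T)$. Let $y$ vanish for $t\le0$ and take values in a space with a Hilbert seminorm. Then $\|d^jy\|_N\le\dt^j\|y^{(j)}\|_{L^2}$. Since $Wy=\theta^{-1}d\bar y$ and averaging is a contraction,
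\begin{equation}\label{smooth}
\|d^iW^jy\|_N\le\dt^iH^j\|y^{(i+j)}\|_{L^2}.
\end{equation}
The identity $\theta W=d\,(1-(1-\theta)W)$, used twice, gives
\[
d_t^H-d_t=-\frac{1-\theta}{\dt}\Big(\frac12d^2W+\beta\,dW^2\Big).
\]
Together with the standard BDF2 estimate, this yields
\begin{equation}\label{consistency}
\|d_ty-y'\|_N\le C\dt^2\|y'''\|_{L^2},\qquad \|d_t^Hy-y'\|_N\le CH^2\|y'''\|_{L^2}.
\end{equation}

For the exact solution put $\mu(t)=\nu(t)=Rv(t)-\lambda(t)$ and $\hat\mu(t)=Rv(t)+\lambda(t)$. Write $e_u^n=u^n-u(t_n)$, and similarly for the other variables. The errors $e_u$, $e_\mu$, $e_\nu$, $e_{\hat\mu}$ satisfy the hypotheses of Lemma~\ref{lem:passive} with
\[
\la f,\varphi\ra=\rho_f\big(u'-d_t^Hu,\varphi\big),\qquad g=-dW^2(Ru-\lambda),
\]
where $u$ and $\lambda$ are the exact solution. By \eqref{consistency} and $H\le T$,
\begin{equation}\label{f-bound}
\|f\|_{N,V_H'}\le\|f\|_{N,V_T'}\le CH^2\cN .
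\end{equation}
To bound $g$, we differentiate \eqref{fluid} twice and obtain $\|\lambda''\|_{L^2(V_H')}\le C\cN$. Then \eqref{smooth} and $|W|\le\beta^{-1}$ give $\|dW^2\lambda\|_{N,V_H'}\le C\dt H\cN$. For $dW^2u$ we use \eqref{smooth} with $(i,j)=(1,1)$ in the viscous part of the norm and with $(i,j)=(1,2)$ in the inertial part. This gives $\|dW^2u\|_{N,V_H}\le C\dt H\cN$. Hence, by \eqref{norms} and \eqref{theta},
\begin{equation}\label{g-bound}
\kappa^{1/4}\|g\|_N\le C\sqrt\kappa\,\dt\,H\cN\le CH^2\cN .
\end{equation}

For the structure, subtract \eqref{structure} at $t_n$ from \eqref{step-s} and test with $(e_x^n,e_v^n)$. Let $r=d_tx-x'$ be the truncation error of the exact state. Monotonicity and the BDF2 identity give
\[
\frac14\|e_x^k\|_M^2\le\dt\sum_{n=1}^k\la e_\lambda^n,e_v^n\ra+\dt\sum_{n=1}^k\|r^n\|_M\|e_x^n\|_M .
\]
The first sum equals $\frac14(\|e_{\hat\mu}\|_k^2-\|e_\nu\|_k^2)$, because $e_{\hat\mu}=Re_v+e_\lambda$ and $e_\nu=Re_v-e_\lambda$. By \eqref{consistency}, the second sum is at most $C\dt^2\cN\max_n\|e_x^n\|_M$.

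We add this inequality to \eqref{passive} for the errors, and the interface terms cancel. Let
\[
E^2=\max_{k\le N}\Big(\|e_x^k\|_M^2+\cG^k+\dt\sum_{n=1}^k\cD^n\Big),
\]
where $\cG$ and $\cD$ are evaluated at $e_u$. By \eqref{control}, \eqref{f-bound}, and \eqref{g-bound},
\[
E^2\le CH^2\cN E+CH^4\cN^2 .
\]
Thus $E\le CH^2\cN$, and \eqref{control} bounds the first and third terms in \eqref{error}. For the second term, write $\tilde u^n-u(t_n)=(e_u-W^2e_u)^n-(W^2u)(t_n)$. The first part is bounded by \eqref{control}. The remaining part satisfies $\rho_f^{1/2}\|(W^2u)(t_n)\|\le H^2\rho_f^{1/2}\max_t\|u''\|\le H^2\cN$.
\end{proof}

For the Stokes-Biot system, $\cN$ is controlled by the forcing alone. Let $F=(f_f,f_p,q_p)$, and let $\|F\|_*$ be the norm dual to
\[
\Big(\|\varphi\|_{V_T}^2+\frac{\rho_p\|\xi\|^2+s_0\|p\|^2}{T}+(\mu_f^{-1}K\nabla p,\nabla p)\Big)^{1/2}.
\]

\begin{corollary}\label{cor:biot}
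Consider the Stokes-Biot system \eqref{fluid}--\eqref{biot} with $\rho_f,\rho_p,s_0>0$. Let $F$ have three square integrable time derivatives and vanish for $t\le0$. If \eqref{mismatch} holds with $H=20\sqrt\kappa\,\dt\le T$, then the left-hand side of \eqref{error} is at most
\[
C\,\kappa\,\dt^2\,T\Big(\int_0^T\|F'''\|_*^2\,dt\Big)^{1/2},
\]
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
Differentiate the system $j$ times in $t$, for $j=2,3$, and test with the $j$-th derivative of the solution. The terms with $\lambda$ and the first line of \eqref{biot} cancel. After integration in time and Young's inequality,
\[
\max_t\big(\rho_f\|u^{(j)}\|^2+\|x^{(j)}\|_M^2\big)+\int_0^Ta_f(u^{(j)},u^{(j)})\,dt\le C\int_0^T\|F^{(j)}\|_*^2\,dt .
\]
Since $F''(0)=0$, it follows that $\cN^2\le CT^2\int_0^T\|F'''\|_*^2\,dt$. Now apply Theorem~\ref{thm:err}.
\end{proof}

\section{Lower bound for iterative and non-iterative algorithms}\label{sec:lower}

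In this section a \emph{fluid} is any finite-dimensional system \eqref{fluid} with $a_f$ symmetric positive definite, $\rho_f\ge0$, and a surjective trace map. It comes with Robin operators $R_H$, $H>0$, satisfying \eqref{mismatch}. Sections~\ref{sec:alg}--\ref{sec:err} use no other properties of the fluid.

A \emph{partitioned algorithm with $N$ solves} is a deterministic procedure that knows the fluid completely and may compute with it at no cost. It has access to the structure only through at most $N$ calls. In each call it chooses a time $t$, a step size, previous states, a scale $H$, a coefficient $\gamma\in[0,\infty]$, and a datum $g$. It receives the solution of an implicit step for the structure, ending at $t$, with the boundary condition
\[
\gamma R_Hv+\lambda=g\quad(\gamma<\infty),\qquad\text{or}\qquad v=g\quad(\gamma=\infty).
\]
Each choice may depend in any way on the earlier answers. The output is a function $\hat u\in L^2(0,T;V)$. We call the algorithm \emph{marching} if the times of its calls never decrease and, whenever it leaves a time level $t$, its output on $(0,t]$ is final. A marching algorithm may perform any number of subiterations at each level.

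Let $\mathfrak e(\kappa,N)$ be the infimum of the numbers $\epsilon$ for which some partitioned algorithm with $N$ solves guarantees
\[
\|u-\hat u\|_{L^2(0,T;V_T)}\le\epsilon\,T^2\cN
\]
for all fluids with mismatch $\kappa$, all monotone structures, and all solutions starting from rest. The following is our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $\kappa\ge1$ and $N\ge1$,
\[
c\min\Big\{1,\frac{\kappa}{N^2}\Big\}\le\mathfrak e(\kappa,N)\le C\min\Big\{1,\frac{\kappa}{N^2}\Big\}.
\]
For $N\ge20\sqrt\kappa$ the upper bound is attained by the algorithm of Section~\ref{sec:alg}. The lower bound holds already for linear, symmetric structures. For marching algorithms, these structures can be taken independent of time, apart from their loads.
\end{theorem}

We state the construction separately, since we will also apply it to the finite element Stokes problem. Let $\rho_f=0$ and $f_f=0$, so that $S_H$ does not depend on $H$, and let $R_H=R$. Identify $\Lambda'$ with $\Lambda$ through $R$, and denote the resulting inner product by a dot. Then $S_H(v)=Av\cdot v=:\|v\|_A^2$ for a symmetric matrix $A$. We consider structures with $X=\{0\}$ of the form
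\begin{equation}\label{hard}
B(t)v-F(t)=\lambda,\qquad B(t)\ \text{symmetric positive definite}.
\end{equation}
The coupled problem is then $(A+B(t))v=F(t)$, and $\cN^2=\int_0^T\|v''\|_A^2\,dt$. The error in $V_T$ is at least the error of the trace in $\|\cdot\|_A$.

\begin{lemma}\label{lem:lower}
Let $m\ge2$ be even, $a>0$, and $b\ge1$. Suppose that $A$ has at least $2m$ eigenvalues in $[a,ba]$ and at least $2m$ eigenvalues in $[16bm^2a,\infty)$. Then for every partitioned algorithm with $N$ solves there is a structure \eqref{hard} with $0<\cN<\infty$ and
\[
\|u-\hat u\|_{L^2(0,T;V_T)}\ge c_b\min\{1,m^2/N^2\}\,T^2\cN,
\]
where $c_b>0$ depends only on $b$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the spectral subspaces of $A$ for the two intervals.

\emph{Step 1: a stationary problem.} A \emph{chain} consists of orthonormal vectors $y_1,\dots,y_m\in U$ and $z_1,\dots,z_m\in U'$. Given a chain, define the mutually orthogonal vectors
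\[
q_0=\frac{y_1-z_1}2,\qquad q_i=\frac{y_i+z_i+y_{i+1}-z_{i+1}}2\quad(1\le i<m),\qquad q_m=\frac{y_m+z_m}2 .
\]
Let $Q$ be their span, $\Pi$ the orthogonal projection onto $Q$, and $\ell=2q_0$. For $w=\sum_ic_iq_i$ we have
\[
w\cdot y_i=\frac{c_i+c_{i-1}}2,\qquad w\cdot z_i=\frac{c_i-c_{i-1}}2,\qquad \ell\cdot w=c_0 .
\]
Let $w$ minimize $\frac12\|w\|_A^2-\ell\cdot w$ over $Q$. Then
\[
c_0=\|w\|_A^2=\max_{0\ne q\in Q}\frac{(\ell\cdot q)^2}{\|q\|_A^2}\ge\frac1{bam},
\]
by the choice $q=\sum_iq_i=\sum_iy_i$. The component of $w$ in $U'$ gives $4bm^2a\sum_i(c_i-c_{i-1})^2\le c_0$. Therefore
\[
|c_i-c_0|^2\le\frac{c_0}{4bma}\le\frac{c_0^2}4,
\]
so $c_i\ge c_0/2$ for all $i$. The component of $w$ in $U$ now gives $amc_0^2/4\le c_0$, that is, $\|w\|_A^2\le4/(am)$. Moreover, if $\hat w$ is orthogonal to $y_i$ for all $i>m/2$, then
\[
\|w-\hat w\|_A^2\ge a\sum_{i>m/2}(w\cdot y_i)^2\ge\frac{amc_0^2}8\ge\frac1{8b^2am}.
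\]
Put $B=\delta^{-1}(I-\Pi)+\delta\Pi$ and $w_\delta=(A+B)^{-1}\ell$. As $\delta\to0$, $w_\delta\to w$ uniformly over all chains. We fix $\delta>0$ so small that, for all chains and all such $\hat w$,
\begin{equation}\label{static}
\|w_\delta\|_A^2\le\frac5{am},\qquad\|w_\delta-\hat w\|_A^2\ge\frac1{10b^2am}.
\end{equation}

\emph{Step 2: hiding the chains.} Divide $(0,T]$ into $J=\lceil8N/m\rceil$ equal half-open intervals $I_j$. Fix a nonzero $\phi\in C_c^\infty(0,1)$ and let $\phi_j$ be its rescaling to $I_j$, with the same amplitude. To each $I_j$ we assign a chain, with associated $\Pi_j$, $B_j$, $\ell_j$, and $w_j=(A+B_j)^{-1}\ell_j$. On $I_j$ we set $B(t)=B_j$ and $F(t)=\phi_j(t)\ell_j$. The solution is $v=\sum_j\phi_jw_j$. Whatever $\gamma$ is, the answer to a call at $t\in I_j$ with datum $g$ is determined by $\ell_j$ and $\Pi_jg$.

We choose the chains while the algorithm runs. Fix $j$ and choose $(y_1,z_1)$ arbitrarily. Let $g_i$ be the datum of the $i$-th call in $I_j$. If $i<m/2$, we choose $(y_{i+1},z_{i+1})$ at this moment. This pair, and every later pair of the chain, is taken orthogonal to $g_1,\dots,g_i$. Then $g_i\cdot q_l=0$ for $l>i$, so $\Pi_jg_i$ depends only on the pairs already chosen, and the call can be answered. If an $(m/2)$-th call is made in $I_j$, we complete the chain subject to the conditions imposed so far, and answer all further calls accordingly.

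Call $I_j$ \emph{unresolved} if fewer than $m/2$ calls fall in it. Once the algorithm has stopped, we complete the chain of each unresolved interval with vectors that are also orthogonal to
\[
\hat w_j=\|\phi_j\|_{L^2}^{-2}\int_{I_j}\phi_j\,\hat u|_\Gamma\,dt .
\]
These vectors include all $y_i$ with $i>m/2$. Each new vector is subject to fewer than $2m$ orthogonality conditions, so all choices are possible. The resulting structure is consistent with every answer given. As the algorithm is deterministic, it produces the output $\hat u$ on this structure.

\emph{Step 3: the error.} At most $2N/m\le J/4$ intervals receive $m/2$ or more calls, so at least half of the intervals are unresolved. On an unresolved interval, the squared error is at least $\|\phi_j\|_{L^2}^2\|w_j-\hat w_j\|_A^2$. By \eqref{static},
\[
\|u-\hat u\|_{L^2(0,T;V_T)}^2\ge\frac{cT}{b^2am},\qquad
\cN^2=\sum_j\|\phi_j''\|_{L^2}^2\|w_j\|_A^2\le\frac{CJ^4}{T^3am}.
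\]
The error is thus at least $cb^{-1}J^{-2}T^2\cN$. Since $J\le1+8N/m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the solution starts from rest, $\|u''\|_{L^2(0,T;V_T)}\le\cN$. If $N<20\sqrt\kappa$, the output $\hat u=0$ has error at most $T^2\cN$. Otherwise we run the algorithm of Section~\ref{sec:alg} with $H=20\sqrt\kappa\,T/N$ and interpolate linearly in time. By Theorem~\ref{thm:err} and the interpolation error estimate, the error is at most $C(H^2+\dt^2)\cN$. This proves the upper bound.

For the lower bound, first let $\kappa\ge64$. Take $V=\Lambda$, $R=I$, and let $A$ have the two eigenvalues $\kappa^{-1/2}$ and $\kappa^{1/2}$, each of large multiplicity. Lemma~\ref{lem:lower} applies with $b=1$ and $m=2\lfloor\sqrt\kappa/8\rfloor\ge\sqrt\kappa/8$. If $\kappa<64$, take $\Lambda=\mathbb R$, $A=B=R=1$, $J=2N$, and $F=\sum_j\pm\phi_j$. At least $N$ intervals receive no call. On each of them, one of the two signs makes the error at least as large as the solution. This gives the bound $cN^{-2}$.

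It remains to make $B$ independent of time when $\kappa\ge64$ and the algorithm is marching. We take the multiplicities large enough to choose all $J$ chains mutually orthogonal. We define $B$ as before, with $\Pi=\sum_j\Pi_j$, and set $F=\sum_j\phi_j\ell_j$. Since $A$ is scalar on $U$ and on $U'$, the solution is again $\sum_j\phi_jw_j$.

Every vector of a chain is now chosen orthogonal to the data of all calls made so far. The $j$-th chain is started at the first call in $I_j$, so earlier answers do not depend on it. From that call on, every call adds one pair to this chain, as in Step~2. This continues until either the $(m/2)$-th such call is made or the output on $I_j$ becomes final. In the latter case $I_j$ is unresolved, and we complete the chain orthogonally to $\hat w_j$. An interval without calls is unresolved, and its whole chain is chosen in this way.

The calls counted for $I_j$ lie in $I_j$ or at the first time level after it. Each call is therefore counted for at most two intervals, and at most $4N/m\le J/2$ intervals fail to be unresolved. Step~3 now applies without change.
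\end{proof}

\begin{remark}
Additional smoothness does not remove the mismatch. If $v''$ is replaced by $v^{(r)}$ in the normalization and $T^2$ by $T^r$, the same proof gives the lower bound $c_r\min\{1,(\sqrt\kappa/N)^r\}$ for every $r\ge1$. In particular, no method of any order can guarantee a small error with fewer than $c_r\sqrt\kappa$ solves.
\end{remark}

\section{Choice of the Robin operator}\label{sec:R}

We return to the finite element Stokes problem and scale lengths so that $\Omega_f$ has diameter one. We assume that the fluid mesh is quasi-uniform of size $h$, that $V_h$ consists of continuous piecewise polynomials and contains the piecewise linear ones, and that $Q_h$ contains the continuous piecewise linear functions. We also assume that there is a Fortin operator $\Pi_h:H_0^1(\Omega_f)^d\to V_h\cap H_0^1(\Omega_f)^d$ with
\[
(\dv(\varphi-\Pi_h\varphi),q)=0\quad\forall q\in Q_h,\qquad
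\|\varphi-\Pi_h\varphi\|+h\|\nabla\Pi_h\varphi\|\le Ch\|\nabla\varphi\| .
\]
This holds for the MINI and Taylor-Hood elements \cite{BBF,DST}. In this section $h$ is small, and constants depend only on $\Omega_f$, the partition of its boundary, the mesh regularity, and the element type. We write $\varrho=\rho_f/H$.

\begin{proposition}\label{prop:R}
The following hold for all $\mu_f>0$, $\rho_f\ge0$, and $H>0$.
\begin{enumerate}
\item[(a)] The operator $\la Rv,v\ra=\gamma\|v\|_{L^2(\Gamma)}^2$ with $\gamma=h^{-1/2}(\mu_f+\varrho h)$ has mismatch $\kappa\le C/h$.
\item[(b)] Let $\Gamma$ be a closed surface, disjoint from the rest of $\partial\Omega_f$. Put $l=\min\{1,\max\{h,\sqrt{\mu_f/\varrho}\}\}$, with $l=1$ if $\varrho=0$. The operator
\[
\la Rv,v\ra=\mu_f\|v\|_{H^{1/2}(\Gamma)}^2+\varrho\,l\,\|v\|_{L^2(\Gamma)}^2+\varrho\,\|v\cdot n_f\|_{H^{-1/2}(\Gamma)}^2
\]
has mismatch $\kappa\le C$.
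\end{enumerate}
\end{proposition}

\begin{proof}
We first show that for every $\varphi_1\in V_h$ there is $\varphi\in V$ with the same trace on $\Gamma$ and
\begin{equation}\label{lift}
\|\nabla\varphi\|\le C\|\nabla\varphi_1\|,\qquad
\|\varphi\|\le C\big(\|\varphi_1\|+\|\varphi_1\cdot n_f\|_{H^{-1/2}(\partial\Omega_f)}\big).
\end{equation}
We use the Bogovskii operator $\mathcal B$, as in \cite{MSW}. On a bounded Lipschitz domain, it is a right inverse of the divergence on functions of mean zero, and it is bounded from $L^2$ to $H^1_0$ and from $(H^1)'$ to $L^2$ \cite{GHH}. Fix $z_h\in V_h$, bounded in $H^1$, with $z_h=0$ on $\Gamma$ and $\int\dv z_h=1$. Such a field is obtained by interpolating a smooth field supported near a point of the traction-free boundary. Set
\[
\sigma=\int_{\Omega_f}\dv\varphi_1,\qquad G=\dv(\varphi_1-\sigma z_h),\qquad\varphi=\varphi_1-\sigma z_h-\Pi_h\mathcal BG .
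\]
Then $\varphi\in V$. Both $|\sigma|$ and $\|G\|$ are bounded by $C\|\nabla\varphi_1\|$. By integration by parts, both $|\sigma|$ and $\|G\|_{(H^1)'}$ are bounded by the right-hand side of the second inequality in \eqref{lift}. Since
\[
\|\Pi_h\mathcal BG\|\le\|\mathcal BG\|+Ch\|\nabla\varphi_1\|\le\|\mathcal BG\|+C\|\varphi_1\|,
\]
we obtain \eqref{lift}.

(a) Let $\varphi_1$ be the extension of $v$ by zero nodal values. Then \eqref{lift} gives the upper bound in
\[
c(\mu_f+\varrho h)\|v\|_{L^2(\Gamma)}^2\le S_H(v)\le Ch^{-1}(\mu_f+\varrho h)\|v\|_{L^2(\Gamma)}^2 .
\]
The lower bound follows from Korn's inequality and the continuous and discrete trace inequalities.

(b) Let $\varphi\in V$ have trace $v$. Then $\mu_f\|v\|_{H^{1/2}(\Gamma)}^2\le Ca_f(\varphi,\varphi)$. Next, $\varrho l\|v\|_{L^2(\Gamma)}^2\le C\|\varphi\|_{V_H}^2$. If $l=h$, this is the discrete trace inequality. Otherwise $\varrho l^2\le\mu_f$, and we use $l\|v\|_{L^2(\Gamma)}^2\le C(\|\varphi\|^2+l^2\|\nabla\varphi\|^2)$. Finally, extend $q\in H^{1/2}(\Gamma)$ to $H^1(\Omega_f)$ so that it vanishes on the rest of the boundary, and let $q_h\in Q_h$ be its piecewise linear Scott-Zhang interpolant \cite{SZ}. As $(\dv\varphi,q_h)=0$,
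\[
\la v\cdot n_f,q\ra_\Gamma=(\varphi,\nabla q_h)+\la v\cdot n_f,q-q_h\ra_\Gamma
\le C\big(\|\varphi\|+h^{1/2}\|v\|_{L^2(\Gamma)}\big)\|q\|_{H^{1/2}(\Gamma)} .
\]
Hence $\la Rv,v\ra\le CS_H(v)$.

For the converse, take a bounded $H^1$ extension of $v$ that vanishes on the rest of the boundary. Cut it off at distance $l$ from $\Gamma$, and let $\varphi_1$ be the Scott-Zhang interpolant of the result, which has trace $v$. The $L^2$ norm of a function $\psi$ on the strip of width $l$ along $\Gamma$ is at most $C(l^{1/2}\|\psi\|_{L^2(\Gamma)}+l\|\psi\|_{H^1})$. Since $l\ge h$, it follows that
\[
\|\varphi_1\|^2+l^2\|\nabla\varphi_1\|^2\le C\big(l\|v\|_{L^2(\Gamma)}^2+l^2\|v\|_{H^{1/2}(\Gamma)}^2\big).
\]
We have $\varrho l^2\le\mu_f+\varrho h^2$ and $h\|v\|_{H^{1/2}(\Gamma)}^2\le C\|v\|_{L^2(\Gamma)}^2$. Also, either $l=1$ or $\mu_f\le\varrho l^2$. Therefore $\|\varphi_1\|_{V_H}^2\le C\la Rv,v\ra$, and \eqref{lift} gives $S_H(v)\le C\la Rv,v\ra$.
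\end{proof}

By Corollary~\ref{cor:biot}, the error for the Stokes-Biot system is $\mathcal O(\dt^2/h)$ with the scalar coefficient in (a), and $\mathcal O(\dt^2)$ with the operator in (b). In both cases the constant multiplying the norm of the forcing is independent of $\mu_f$, $\rho_f$, $\rho_p$, $\lambda_p$, $\mu_p$, $K$, $s_0$, $\alpha$, and $\chi$, and of both meshes.

\begin{remark}
Only equivalent norms are needed in (b). Let $L_h$ be the finite element discretization of $I-\Delta_\Gamma$. The fractional norms may be replaced by those defined by $L_h^{\pm1/2}$ \cite{AL}, with $v\cdot n_f$ replaced by its $L^2$ projection. The projection error is absorbed by the term with $l$. In turn, $L_h^{-1/2}$ is spectrally equivalent to $\sum_{0\le j\le\log_2(1/h)}2^j(L_h+4^j)^{-1}$, and $L_h^{1/2}=L_hL_h^{-1/2}$. So $R$ can be assembled from sparse matrices and $\mathcal O(\log(1/h))$ auxiliary interface fields.
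\end{remark}

Some dependence on $h$ is unavoidable with scalar coefficients, even if the coefficient changes at every call.

\begin{corollary}\label{cor:scalar}
Let the fluid be the finite element Stokes problem with $\rho_f=0$ and $f_f=0$. For every partitioned algorithm that makes $N$ Dirichlet, Neumann, or scalar Robin solves, there is a structure \eqref{hard} with $0<\cN<\infty$ and
\[
\|u-\hat u\|_{L^2(0,T;V_T)}\ge c\min\{1,h^{-\varsigma}N^{-2}\}\,T^2\cN,
\]
where $\varsigma=2/3$ for $d=2$ and $\varsigma=4/5$ for $d=3$.
\end{corollary}

\begin{proof}
Let $R$ be the $L^2(\Gamma)$ mass operator. By the trace inequality and \eqref{lift}, $S_H$ is equivalent to $\mu_f\|\cdot\|_{H^{1/2}(\Gamma)}^2$ on $\Lambda$, and hence to the form defined by $\mu_fL_h^{1/2}$. On a quasi-uniform mesh the $j$-th eigenvalue of $L_h$ is comparable to $j^{2/(d-1)}$. By the min-max principle, the $j$-th eigenvalue of $A$ is comparable to $\mu_fj^{1/(d-1)}$ for $1\le j\le\dim\Lambda$, and $\dim\Lambda$ is comparable to $h^{1-d}$. We apply Lemma~\ref{lem:lower} to the eigenvalues with indices $2m+1,\dots,4m$ and to the $2m$ largest ones. Its hypotheses hold with $b\le C$ when $m^{2+1/(d-1)}\le c/h$. The largest such even $m$ satisfies $m^2\ge c\,h^{-(2d-2)/(2d-1)}$.
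\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that the accuracy a partitioned method can guarantee is governed by one number, the mismatch $\kappa$ between its Robin operator and the impedance of the fluid. With $N$ solves the optimal relative error is of order $\min\{1,\kappa/N^2\}$. A non-iterative Robin-Robin scheme attains it, so in the worst case subiterations can improve only the constant. The Robin operator can be chosen from the fluid alone. For closed interfaces this gives a loosely coupled Stokes-Biot scheme that is second order accurate uniformly in the mesh and in all physical parameters.

The results have the following limits. The fluid is linear, the domains are fixed, and the motion starts from rest. Errors are measured against the spatially discrete coupled solution. The structures in the lower bound are abstract interface laws, and we do not claim that they are Biot systems. A method that exploits special features of a homogeneous wall may therefore do better on that class. For scalar coefficients, there is a gap between the exponent of $h$ in Corollary~\ref{cor:scalar} and the one in Proposition~\ref{prop:R}(a). The factor $20$ in \eqref{theta} has not been optimized, and we have not tested the method numerically.

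\end{document}
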